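\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}

\title{Contribution of Nonequilibrium Correlations of All Orders\\to Energy Loss Rate of Hot Electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collisions are known to correlate hot electrons, and Shul'man has shown that the pair correlator enters the rate $P$ of their energy loss via phonons. Here the complete correlation contribution to $P$ is found in the limit of frequent electron-electron collisions. To first order in the inverse heat capacity $C$ of the gas it is obtained for any degeneracy and any inelasticity of scattering. The term known earlier proves to be only a part of it. For optical phonons at low temperature the governing parameter is $\lambda=(\hbar\omega_0/T)^2/C$. In the limit $C\to\infty$ at fixed $\lambda$ the correlations of all orders are summed exactly, with the same answer for the Maxwell gas and the degenerate gas. For a cold lattice the ratio of $P$ to Kogan's formula equals $(e^{\gamma}/\lambda)\exp[-\lambda\sum_{n\geq1}(e^{n\lambda}-1)^{-1}]$. The ratio is also found for a warm lattice. It is always less than unity and tends to zero at large $\lambda$. A leading-order Langevin calculation gives the part of the effect that survives in infinite wires and films.
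\end{abstract}

\section{Introduction}

Pair collisions in a driven electron gas create a one-time correlation $\phi(k,k_1)$ between the occupation numbers of different states \cite{GGK69,ASH70}. Kogan's formula \cite{Kogan62} for the energy loss rate $P_1(T)$ at electron temperature $T$ takes no account of it. Shul'man \cite{ASH02} showed that $\phi$ adds a term $P_2$ to the loss rate. He expressed $P_2$ through the correlator of the non-degenerate gas and proposed to find $\phi$ and $P_1+P_2$ self-consistently. He also suggested that the effect should be stronger in a degenerate gas and for optical phonons at low temperature. His later paper \cite{ASH05} estimates the order of $P_2/P_1$, leaves its sign undetermined, and asks whether the hydrodynamic equations acquire similar terms.

Since then the equation for the pair correlator has been derived for the degenerate gas \cite{KGKM10}. The distribution of the fluctuating electron temperature in a metallic island has been found with exponential accuracy \cite{HN09}. The energy variance of driven systems \cite{BK13,BKLPP13} and the noise of the electron-phonon heat current \cite{PK18} are known as well. These works deal with the fluctuations themselves and keep the mean energy balance in its usual form. To our knowledge, the correlation contribution to the mean loss rate has not been carried beyond Refs.~\cite{ASH02,ASH05}.

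In this paper the hierarchy of correlators is not truncated. We use the kinetic equation for the total energy of the gas, which contains all of them. Section 3 gives the complete first-order contribution for any degeneracy and any phonon spectrum, Eqs.~(\ref{first}) and (\ref{Q}). Besides $P_2$ it includes a second term, which dominates in the non-degenerate gas. Section 4 contains the main result, Eqs.~(\ref{main})--(\ref{cold}). It is the loss rate via optical phonons with correlations of all orders included. They can reduce the loss rate by an arbitrarily large factor, and the pair correlator alone does not describe this reduction. Both results are proved from the kinetic equation (\ref{gen}) under the conditions stated below. Section 5 treats long samples to leading order in the fluctuations, without an estimate of the remainder.

\section{Kinetic equation for the energy of the electron gas}

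\subsection{Basic notation}

We put $\hbar=k_B=1$. Energies, powers and the heat capacity refer to the whole sample, which has volume $V$ and a fixed number $\mathcal N$ of electrons.

\medskip
Total electron energy, counted from the ground state: $E$

Density of many-electron states: $\Omega(E)$

Microcanonical, canonical and steady-state averages: $\langle\cdot\rangle_E$, $\langle\cdot\rangle_T$, $\langle\cdot\rangle$

Equilibrium energy and heat capacity: $U(T)=\langle E\rangle_T$, $C=dU/dT$

Bose function: $N_\omega(T)=(e^{\omega/T}-1)^{-1}$

Phonon occupation numbers at lattice temperature $T_0$: $N^0_\omega=N_\omega(T_0)$

Largest phonon frequency: $\omega_m$

\medskip
As usual, the electron temperature $T$ is defined through the mean energy. We also introduce the excess $\Delta$ of the energy variance over its Gibbs value:
\begin{equation}
U(T)=\langle E\rangle,\qquad \Delta=\langle E^2\rangle-\langle E\rangle^2-CT^2. \label{Tdef}
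\end{equation}
The letter $K$ stands for positive constants independent of the size of the system.

\subsection{Collision integral and Kogan's formula}

As in Ref.~\cite{ASH02}, the phonons are in equilibrium, their coupling to electrons is treated by the Golden Rule, and electron-electron collisions are faster than every process of energy exchange. Until Section 5 the sample is shorter than the energy relaxation length. The gas is then microcanonical at each value of $E$, and $E$ is the only slow variable (cf.\ Refs.~\cite{HN09,BK13}). This is the many-particle form of the electron temperature approximation, and we take it as the starting point.

Let $n_k$ be the occupation number of a state with energy $\varepsilon_k$, and let $\nu_{kk_1}$ be the rate of the transition $k\to k_1$ per phonon. Denote by $A_\omega(E)\,d\omega$ the sum of $\nu_{kk_1}\langle n_k(1-n_{k_1})\rangle_E$ over the transitions with $\varepsilon_{k_1}-\varepsilon_k$ in the interval $d\omega$. Denote by $B_\omega(E)\,d\omega$ the same sum for the reverse transitions. Each transition and its reverse have the same matrix element, so that
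\begin{equation}
\Omega(E)B_\omega(E)=\Omega(E-\omega)A_\omega(E-\omega). \label{db}
\end{equation}

A dc field together with elastic scattering makes $E$ diffuse, with a coefficient $D(E)$. This process preserves the uniform distribution over many-electron states. Hence the Joule power $W(E)$ obeys $\Omega W=(\Omega D)'$. The kinetic equation reads $d\langle f\rangle/dt=\langle\mathcal Lf\rangle$, where $f$ is a function of $E$ and
\begin{align}
\mathcal Lf=Wf'+Df''+\int d\omega\,\Big\{&N^0_\omega A_\omega\,[f(E+\omega)-f(E)]\nonumber\\
&+(N^0_\omega+1)B_\omega\,[f(E-\omega)-f(E)]\Big\}. \label{gen}
\end{align}
The loss rate at given energy, the total drift and the total diffusion coefficient are
\begin{align}
p(E)&=\int d\omega\,\omega\,[(N^0_\omega+1)B_\omega-N^0_\omega A_\omega],\qquad a(E)=W-p,\nonumber\\
b(E)&=D+\frac12\int d\omega\,\omega^2\,[(N^0_\omega+1)B_\omega+N^0_\omega A_\omega]. \label{pab}
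\end{align}
The quantity sought is $P=\langle p\rangle$.

Equation (\ref{db}) gives $\langle B_\omega\rangle_T=e^{-\omega/T}\langle A_\omega\rangle_T$, and integration by parts gives $\langle D\rangle_T=T\langle W\rangle_T$. With $J_\omega(T)=\langle A_\omega-B_\omega\rangle_T$ we have $\langle B_\omega\rangle_T=J_\omega N_\omega(T)$ and
\begin{equation}
P_1(T)\equiv\langle p\rangle_T=\int d\omega\,\omega J_\omega(T)\,[N_\omega(T)-N^0_\omega]. \label{kogan}
\end{equation}
This is Kogan's formula. It describes the Gibbs state with the given mean energy. Thus $P-P_1(T)$ is the whole contribution of the nonequilibrium correlations.

\subsection{Moments of the steady state}

By a steady state we mean a probability distribution such that $\langle\mathcal Lf\rangle=0$ for all smooth $f$ that are constant at large $E$. The results below hold for every such distribution. Its tails are controlled by a Lyapunov-function argument of the standard kind \cite{MT93}.

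Let $E_*$ be a reference energy and $y=E-E_*$. Taylor's formula gives
\begin{equation}
|\mathcal Lf-af'|\leq b\,\max_{|u|\leq\omega_m}|f''(E+u)|. \label{taylor}
\end{equation}
Suppose that for some $\ell\geq\omega_m$
\begin{equation}
24\,b\leq-ya\qquad\text{when }|y|>\ell. \label{stab}
\end{equation}
Then $\mathcal Ly^4\leq-2|y|^3|a|$ for $|y|>\ell$, and $\mathcal Ly^4\leq4\ell^3|a|+48\ell^2b$ for $|y|\leq\ell$. If $\Phi$ is concave, non-decreasing and constant at large arguments, then $\mathcal L\Phi(y^4)\leq\Phi'(y^4)\mathcal Ly^4$. We average this inequality and let $\Phi'$ increase to unity. The result is
\begin{equation}
\big\langle|y|^3|a|\,;\ |y|>\ell\big\rangle\leq\sup_{|y|\leq\ell}\big(2\ell^3|a|+24\ell^2b\big), \label{mom}
\end{equation}
where the condition after the semicolon restricts the range of integration.

In particular, $a$, $ya$ and $b$ are integrable. By Eq.~(\ref{taylor}) and dominated convergence, the cutoff at large $E$ may therefore be removed from $f=y$ and $f=y^2$. This gives
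\begin{equation}
\langle a\rangle=0,\qquad\langle ya+b\rangle=0. \label{bal}
\end{equation}

\section{Correlation contribution at arbitrary degeneracy}

\subsection{Complete first-order term}

Let $V\to\infty$ at fixed density, field and lattice temperature. We use the system-size expansion \cite{vK} and bound its remainder by Eq.~(\ref{mom}).

Choose $E_*\propto V$ as the operating point, $a(E_*)=0$. We call $X(E)$ extensive if, in a region $|y|\leq\epsilon V$, the ratio $X/V$ is a smooth function of $E/V$ that is bounded together with its derivatives uniformly in $V$. We assume that $W$, $p$ and $b$ are extensive, and that there is neither bistability nor runaway. Precisely, for all $E$,
\begin{equation}
-a\,\mathrm{sgn}\,y\geq K^{-1}\min(|y|,V),\quad b\leq K\Big(V+\frac{|ya|}{V}\Big),\quad|W|\leq K(V+|a|). \label{hyp}
\end{equation}

For large $V$, condition (\ref{stab}) then holds with $\ell$ proportional to $V^{1/2}$, and the right side of Eq.~(\ref{mom}) is $O(V^2)$. Consequently $\langle y^4;|y|\leq\epsilon V\rangle=O(V^2)$, and for $m=0,1,2$
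\[
\big\langle|y|^m(V+|a|)\,;\ |y|>\epsilon V\big\rangle=O(V^{m-1}).
\]
An extensive $X$ has $X'''=O(V^{-2})$. If in addition $|X|\leq K(V+|a|)$, these bounds give
\[
\langle X\rangle=X(E_*)+X'(E_*)\langle y\rangle+\tfrac12X''(E_*)\langle y^2\rangle+O(V^{-1/2}).
\]
The same bounds turn the two relations (\ref{bal}) into
\begin{equation}
\langle y\rangle=O(1),\qquad\langle y^2\rangle=\frac{b(E_*)}{|a'(E_*)|}+O(V^{1/2}). \label{var}
\end{equation}

It follows that $\langle X\rangle=X(U)+\frac12X''(U)(CT^2+\Delta)+O(V^{-1/2})$. The usual saddle-point expansion of $\langle X\rangle_T$ has the same form with $\Delta=0$. Subtracting, we find
\begin{equation}
\langle X\rangle-\langle X\rangle_T=\frac{\Delta}{2}\,\frac{d^2\langle X\rangle_T}{dU^2}+O(V^{-1/2}). \label{X}
\end{equation}
Put $X=p$ and $Q=\Delta/C^2$. In the rest of this section $W$ means $\langle W\rangle_T$ and primes denote derivatives with respect to $T$. Then
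\begin{equation}
P-P_1(T)=\frac Q2\left(P_1''-\frac{C'}{C}P_1'\right)+O(V^{-1/2}). \label{first}
\end{equation}

It remains to find $Q$. Write $N=N_\omega(T)$ and $N^0=N^0_\omega$. To leading order $W=P_1$, the relaxation rate in Eq.~(\ref{var}) equals $(P_1'-W')/C$, and
\begin{align*}
b&=TP_1+\frac12\int d\omega\,\omega^2J_\omega\,(2NN^0+N+N^0),\\
T^2P_1'&=\int d\omega\,\big[\omega^2J_\omega N(N+1)+\omega T^2J_\omega'(N-N^0)\big].
\end{align*}
By Eq.~(\ref{var}), $C(P_1'-W')Q=b-T^2(P_1'-W')$. We use the identity
\[
\tfrac12(2NN^0+N+N^0)-N(N+1)=-\tfrac12(N-N^0)\coth\frac{\omega}{2T}
\]
and obtain, with an error $O(V^{-3/2})$,
\begin{equation}
Q=-\frac{T}{C(P_1'-W')}\int d\omega\,\omega J_\omega(N-N^0)\left[\frac{\omega}{2T}\coth\frac{\omega}{2T}-1+T\frac{\partial}{\partial T}\ln\frac{J_\omega}{W}\right]. \label{Q}
\end{equation}
Equations (\ref{first}) and (\ref{Q}) express the correlation contribution through equilibrium characteristics of the gas alone.

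\subsection{Interrelation with the pair correlator}

Let $F_k=\langle n_k\rangle_T$. Apply Eq.~(\ref{X}) to $V\langle n_k\rangle_E$ and to $V\langle n_kn_{k_1}\rangle_E$ with $k\neq k_1$. To leading order, the nonequilibrium parts of the pair correlator and of the distribution function are
\begin{equation}
\phi(k,k_1)=Q\,F_k'F_{k_1}',\qquad\delta F_k=\frac Q2\left(F_k''-\frac{C'}{C}F_k'\right). \label{phi}
\end{equation}
For $\omega\ll T,T_0$ and $W'=0$ we have $P_1=(T-T_0)\int J_\omega d\omega$, and Eq.~(\ref{Q}) becomes
\[
Q=\frac{T^2}{C}\left[\frac{P_1/(T-T_0)}{P_1'}-1\right].
\]
This is the correlator of Ref.~\cite{ASH70} used in Ref.~\cite{ASH02}.

The loss rate is quadratic in the occupation numbers, so the correction (\ref{first}) splits into two terms:
\begin{align}
P_2&=-\sum\omega\,\nu_{kk_1}\,\phi(k,k_1),\nonumber\\
P_3&=\sum\omega\,\nu_{kk_1}\big[(N^0_\omega+1-F_k)\,\delta F_{k_1}-(N^0_\omega+F_{k_1})\,\delta F_k\big].
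\end{align}
The sums run over the pairs with $\omega=\varepsilon_{k_1}-\varepsilon_k>0$. The first term is that of Ref.~\cite{ASH02}. The second is lost if the distribution function is replaced by $F_k(T)$. It arises because $\phi$ also enters the electron-electron collision integral, so that arbitrarily frequent collisions still leave $\delta F_k\neq0$. In a non-degenerate gas $P_3$ is linear in the small occupation numbers while $P_2$ is quadratic. There $P_3$ is the leading correction.

The normalization of $\phi$ is fixed by $\sum\varepsilon_k\varepsilon_{k_1}\phi=\Delta=O(V)$. Thus $Q$ is inversely proportional to the heat capacity of the whole sample. In agreement with Ref.~\cite{ASH02}, the relative correction contains no coupling constant. It does contain the small parameter $1/C$, and so the volume-independent estimates $P_2/P_1\sim1$ of Ref.~\cite{ASH05} are not confirmed.

\subsection{Explicit expressions}

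In a strongly degenerate gas with impurity-limited conductivity, $J_\omega$ and $W$ do not depend on $T$, and $C\propto T$. The square bracket in Eq.~(\ref{Q}) is then positive. Hence $Q<0$ for every phonon spectrum and every $T_0<T$.

For $J_\omega\propto\omega^{s-2}$ and $T\ll\omega_m$ one has $P_1=\Sigma\,(T^s-T_0^s)$ with a constant $\Sigma$. The correction equals $\frac12s(s-2)\Sigma T^{s-2}Q$ and is negative for $s>2$. At $T_0=0$ the integral (\ref{Q}) follows from
\[
\int_0^\infty\omega^sN\,d\omega=\Gamma(s+1)\zeta(s+1)T^{s+1},\quad\int_0^\infty\omega^sN(N+1)\,d\omega=\Gamma(s+1)\zeta(s)T^{s+1}.
\]
To first order in $1/C$ we get
\begin{equation}
\frac{P-P_1}{P_1}=-\frac{s-2}{2C}\left[s-1-\frac{s\,\zeta(s+1)}{2\,\zeta(s)}\right]. \label{metal}
\end{equation}
For the $T^5$ law of clean metals this is $-2.32/C$.

Next take a Maxwell gas with constant $W$, a single phonon frequency $\omega_0$ and an energy-independent absorption rate. Here $J_\omega\propto1-e^{-\omega_0/T}$, the square bracket in Eq.~(\ref{Q}) equals $\omega_0/2T-1$, and $TP_1''/P_1'=\omega_0/T-2$. At any $T_0<T$, to first order,
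\begin{equation}
\frac{P-P_1}{P_1}=-\frac{(\omega_0/T-2)^2}{4C}. \label{optfirst}
\end{equation}
The expansion therefore fails when $(\omega_0/T)^2$ is comparable with $C$, however large $C$ may be. We now solve the problem in this region.

\section{Electron energy loss rate via optical phonons}

Let the phonons have a single frequency $\omega_0$, and let $W$ be independent of $E$. We write $A(E)$ and $B(E)$ for the total rates and $N^0$ for the phonon occupation number.

\subsection{Transition rates in the Maxwell gas and in the degenerate gas}

We consider two gases whose microcanonical rates can be written down exactly.

\emph{Maxwell gas} in $d=2$ or $3$ dimensions. Here $C=d\mathcal N/2$, $U=CT$, $\Omega\propto E^{C-1}$ and $D=WE/C$. For deformation coupling an electron absorbs at the rate $\nu(1+\varepsilon/\omega_0)^{d/2-1}$ per phonon. The microcanonical distribution of $\varepsilon/E$ is independent of $E$ and has mean $1/\mathcal N$. With $A_0=\mathcal N\nu$ this gives
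\begin{equation}
1\leq\frac{A(E)}{A_0}\leq1+\frac{E}{\mathcal N\omega_0},\qquad\frac{A(E)}{A(E-\omega_0)}\leq\frac{E}{E-\omega_0}. \label{AM}
\end{equation}
For this gas we define $S(E)=(C-1)\ln E$.

\emph{Degenerate gas} with a deep Fermi sea and equidistant levels of spacing $\delta_0$, where $\omega_0=m\delta_0$. The states of energy $n\delta_0$ correspond to the partitions of the integer $n$, and $\Omega$ is their number. Hence
\[
U=\sum_{i\geq1}\frac{i\delta_0}{e^{i\delta_0/T}-1}=\frac{\pi^2T^2}{6\delta_0}+O(T),\qquad C=\frac{\pi^2T}{3\delta_0}+O(1).
\]
Every transition over $m$ levels that the Pauli principle allows has the rate $\nu$ per phonon. The levels form $m$ ladders of step $\omega_0$, each filled at the bottom and empty at the top. On each ladder the allowed upward moves outnumber the downward ones by exactly one. With $A_0=m\nu$, this fact and iteration of Eq.~(\ref{db}) give
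\begin{equation}
A=A_0+B,\qquad B(E)=A_0\sum_{i\geq1}\frac{\Omega(E-i\omega_0)}{\Omega(E)}. \label{AF}
\end{equation}

In this discrete spectrum the term $Wf'+Df''$ is replaced by moves between adjacent levels, with the rate $W/\delta_0$ in either direction. The same counting shows that their drift is $W$. The number of downward moves equals the number of distinct parts of the partition, which is at most $\sqrt{2n}$. So these moves contribute $D\leq W(\sqrt{2E\delta_0}+\delta_0/2)$ to $b$, and Section 2.3 applies unchanged.

For this gas we define $S(E)=\pi\sqrt{2(n+3)/3}-\ln(n+3)$ with $n=E/\delta_0$. The Hardy--Ramanujan formula \cite{HR18} states that $\Omega\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$. Therefore $\Omega e^{-S}$ lies between two positive constants and has a limit as $n\to\infty$.

In both gases $S$ is increasing and concave. Put
\[
q(E)=e^{S(E-\omega_0)-S(E)},
\]
with $q=0$ for $E<\omega_0$. Concavity implies that $q$ is non-decreasing and that $\Omega(E-i\omega_0)/\Omega(E)\leq Kq(E)^i$.

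\subsection{Kinetic equation at low temperature}

Let $T_*$ be the temperature predicted by Kogan's formula, $P_1(T_*)=W$, and let $\theta=\omega_0/T_*$. We take the limit
\begin{equation}
C\to\infty,\qquad\frac{\theta^2}{C}\to\lambda\in(0,\infty),\qquad\alpha=e^{\omega_0/T_*-\omega_0/T_0}\in[0,1)\ \text{fixed}. \label{limit}
\end{equation}
A cold lattice corresponds to $\alpha=0$, and weak heating to $\alpha$ close to unity. We put
\[
j=1-\alpha,\qquad E_*=U(T_*)+\frac{\omega_0}{2},\qquad x=\frac{E-E_*}{\omega_0},
\]
and measure energy in units of $\omega_0$ and rates in units of $\nu_*=(N^0+1)A_0e^{-\theta}$. The emission and absorption rates become $w(x)=e^\theta B/A_0$ and $v(x)=\alpha A/A_0$. Kogan's formula takes the form
\begin{equation}
\frac{P_1(T)}{\omega_0\nu_*}=\frac{\langle A\rangle_T}{A_0}\left(e^{\theta-\omega_0/T}-\alpha\right). \label{P1opt}
\end{equation}
By Eqs.~(\ref{AM}) and (\ref{AF}), $\langle A\rangle_T/A_0\to1$ when $\omega_0/T\to\infty$. Thus the dimensionless Joule drift tends to $j$. The expressions for $D$ show that the dimensionless Joule diffusion coefficient is at most $\epsilon_C(1+|x|)$, where $\epsilon_C\to0$.

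Consider first bounded $x$. In both gases $\omega_0S'(U(T_*))=\theta+O(\theta/C)$. Since $\omega_0/E_*=O(\theta/C)\to0$, we also have $\omega_0^2S''\to-\lambda$ uniformly. Integration of $S'$ from $E-\omega_0$ to $E$ gives $\ln q=-\theta+\lambda x+o(1)$. This is the finite-heat-bath expansion familiar from the theory of cluster evaporation \cite{ABH01}. Together with Eqs.~(\ref{db}), (\ref{AM}) and (\ref{AF}) it yields
\begin{equation}
w(x)\to e^{\lambda x},\qquad v(x)\to\alpha \label{local}
\end{equation}
uniformly on bounded intervals.

Consider next large $|x|$. We have $w\geq K^{-1}e^\theta q$ everywhere and $w\leq Ke^\theta q$ for $x\leq0$. For $x\geq0$ we have $v/w\leq2/(e^\theta q)$ in the Maxwell gas and $v\leq1+e^{-\theta}w$ in the degenerate gas. Since $q$ is monotonic, there is a fixed $x_0$ such that for all large $C$
\[
w\geq8,\quad v\leq\frac w4\quad(x\geq x_0);\qquad w\leq\frac14,\quad\alpha\leq v\leq2\quad(x\leq-x_0).
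\]
The drift is $a=j+o(1)+v-w$. In both regions it points towards the origin, and
\[
|a|\geq\tfrac12,\qquad b\leq4|a|+\epsilon_C(1+|x|).
\]
Condition (\ref{stab}) thus holds with $\ell$ independent of $C$. By Eqs.~(\ref{mom}) and (\ref{local}), $\langle|x|^3\rangle$ stays bounded. By Eq.~(\ref{bal}), $P=W$.

Every sequence of steady states therefore has a subsequence that converges weakly, together with its first two moments. By Eq.~(\ref{local}) the limit distribution $\mu$ satisfies
\begin{equation}
\int\mu(dx)\Big\{jf'(x)+\alpha[f(x+1)-f(x)]+e^{\lambda x}[f(x-1)-f(x)]\Big\}=0 \label{limeq}
\end{equation}
for all smooth $f$ of compact support. We show next that $\mu$ is unique, so the whole sequence converges.

At $\alpha=0$, Eq.~(\ref{limeq}) describes the self-correcting process of Isham and Westcott \cite{IW79}, known in seismology as the stress release model. Its stationary law is known in product form \cite{VJ88}, and related $q$-series appear in Ref.~\cite{BBY04}. We follow the product method and include the absorption term.

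\subsection{Stationary distribution}

Write the differences in Eq.~(\ref{limeq}) as integrals of $f'$. The equation then says that the probability flux is constant. The flux is integrable at $x\to-\infty$, so this constant is zero. Since $j>0$, it follows that $\mu$ has a density $\rho$ and that
\begin{equation}
j\rho(x)+\alpha\int_{x-1}^x\rho(x')\,dx'=\int_x^{x+1}e^{\lambda x'}\rho(x')\,dx'. \label{flux}
\end{equation}
This equation shows that $\rho$ is continuously differentiable. Its integral over $x$ gives $\langle e^{\lambda x}\rangle=1$.

Let $u$ be the difference of two normalized solutions. Then
\begin{equation}
ju'(x)=\alpha u(x-1)+e^{\lambda(x+1)}u(x+1)-(\alpha+e^{\lambda x})u(x), \label{diff}
\end{equation}
and every term is integrable. Multiply by $\sigma(x)=\mathrm{sgn}\,u(x)$ and integrate. The left side gives zero, whence
\[
\int dx\,\Big\{\alpha\big[|u(x-1)|-\sigma(x)u(x-1)\big]+e^{\lambda(x+1)}\big[|u(x+1)|-\sigma(x)u(x+1)\big]\Big\}=0.
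\]
Both terms are non-negative and must vanish almost everywhere. So the first two terms on the right of Eq.~(\ref{diff}) are non-negative where $u>0$, and there $ju'\geq-(\alpha+e^{\lambda x})u$. If $u$ is positive at one point, it therefore stays positive at all larger $x$. The same holds for $-u$. Hence $u$ does not change sign, and $\int u\,dx=0$ forces $u=0$. The solution is unique.

To construct it, introduce
\[
g(t)=\int_0^1e^{-t\xi}d\xi=\frac{1-e^{-t}}{t},\qquad h(t)=j+\alpha g(t),\qquad G=\ln g,\quad H=\ln h.
\]
For a distribution with all exponential moments $M(z)=\langle e^{zx}\rangle$ finite, Eq.~(\ref{flux}) is equivalent to its Laplace transform,
\begin{equation}
h(-z)\,M(z)=g(z)\,M(z+\lambda). \label{func}
\end{equation}
Take independent random variables $\xi_n$ $(n\geq0)$ and $\eta_n$ $(n\geq1)$ on $[0,1]$. Let $\xi_n$ have the density $e^{-n\lambda\xi}/g(n\lambda)$. Let $\eta_n$ have an atom $j/h(n\lambda)$ at zero and the density $\alpha e^{-n\lambda\eta}/h(n\lambda)$ elsewhere. These variables are bounded and their variances are $O(n^{-2})$. Hence the series
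\[
Y=\sum_{n\geq1}\big(\eta_n-\langle\eta_n\rangle\big)-\sum_{n\geq0}\big(\xi_n-\langle\xi_n\rangle\big)
\]
converges with all exponential moments. Its generating function $\Psi(z)=\ln\langle e^{zY}\rangle$ is
\begin{align}
\Psi(z)={}&\sum_{n\geq0}\big[G(n\lambda+z)-G(n\lambda)-zG'(n\lambda)\big]\nonumber\\
&+\sum_{n\geq1}\big[H(n\lambda-z)-H(n\lambda)+zH'(n\lambda)\big]. \label{Psi}
\end{align}

In the combination $\Psi(z+\lambda)-\Psi(z)-\Psi(\lambda)$ both sums telescope. The terms at infinity vanish because $G'$ and $H'$ tend to zero, and what remains is $H(-z)-G(z)$. Therefore
\begin{equation}
x=Y-\Psi(\lambda)/\lambda \label{sol}
\end{equation}
satisfies Eq.~(\ref{func}) and is the stationary solution. Equation (\ref{Psi}) gives all cumulants of the energy.

\subsection{Loss rate with correlations of all orders}

By the definition (\ref{Tdef}), $U(T)-U(T_*)=\omega_0(\langle x\rangle+\frac12)$. Hence $T/T_*\to1$, and Eq.~(\ref{sol}) gives
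\begin{equation}
\frac{\omega_0}{T_*}-\frac{\omega_0}{T}\to\lambda\Big(\langle x\rangle+\frac12\Big)=\frac\lambda2-\Psi(\lambda)\equiv-\ln R. \label{shift}
\end{equation}
Put $z=\lambda$ in Eq.~(\ref{Psi}). The term $-\lambda G'(0)=\lambda/2$ cancels in $\ln R$, and the rest depends only on $Z=H-G$. We insert Eq.~(\ref{shift}) into Eq.~(\ref{P1opt}) and use $P=W=P_1(T_*)$. For both gases, in the limit (\ref{limit}), we arrive at
\begin{equation}
\boxed{\ \frac{P}{P_1(T)}\to\frac{1-\alpha}{R^{-1}-\alpha}\ } \label{main}
\end{equation}
where
\begin{equation}
\ln R=\lim_{M\to\infty}\Big[\lambda\sum_{n=1}^MZ'(n\lambda)-Z(M\lambda)\Big],\qquad Z(t)=\ln\Big[\alpha+\frac{(1-\alpha)\,t}{1-e^{-t}}\Big]. \label{R}
\end{equation}
For a cold lattice $Z'=1/t-1/(e^t-1)$. With Euler's constant $\gamma$ the result becomes
\begin{equation}
\boxed{\ \frac{P}{P_1(T)}\to\frac{e^\gamma}{\lambda}\exp\Big(-\lambda\sum_{n\geq1}\frac1{e^{n\lambda}-1}\Big)\ } \label{cold}
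\end{equation}
This ratio equals $0.78$, $0.41$ and $0.18$ at $\lambda=1$, $4$ and $10$. It depends neither on the coupling constants nor on which of the two gases is taken.

\subsection{Sign and magnitude of the effect}

In this subsection $P/P_1$ denotes the limit (\ref{main}). Put $\chi(t)=t/(1-e^{-t})$ and $r=j/(\alpha+j\chi)$, so that $Z'=r\chi'$. For $t>0$ we have $\chi>t$, and $\chi'$ increases from $1/2$ to $1$. Moreover,
\[
\chi'''=\frac{3\sinh t-t(2+\cosh t)}{8\sinh^4(t/2)}<0,
\]
because no Taylor coefficient of the numerator is positive.

First, $Z'(t)<j/(\alpha+jt)$. The right side is convex, so its value at $n\lambda$ does not exceed its mean over $|t-n\lambda|\leq\lambda/2$. Summation in Eq.~(\ref{R}) gives $R^{-1}>\alpha+j\lambda/2$, that is, $P/P_1<2/\lambda$.

Second, let $\beta(t)$ be the $\lambda$-periodic function equal to $t(\lambda-t)/2$ on $[0,\lambda]$. Since $Z(0)=0$ and $Z'(0)=j/2$, the trapezoidal rule with remainder turns Eq.~(\ref{R}) into
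\begin{equation}
\ln R=-\frac{j\lambda}{4}+\int_0^\infty\beta(t)Z'''(t)\,dt. \label{trap}
\end{equation}
Here $Z''=r\chi''-r^2\chi'^2$. The product $r\chi''$ decreases, $r$ decreases from $j$ to zero, and $\chi'^2\leq1$ increases. Hence $Z'''\leq-(r^2)'$. As $0\leq\beta\leq\lambda^2/8$, we get $\ln R\leq-j\lambda/4+j^2\lambda^2/8$, which is negative for $\lambda<2$. The two estimates together show that for all $\lambda>0$ and $0\leq\alpha<1$
\begin{equation}
\frac{P}{P_1}<\min\Big(1,\frac2\lambda\Big). \label{bound}
\end{equation}

At small $\lambda$ the integral in Eq.~(\ref{trap}) is $O(\lambda^2)$. At large $\lambda$ we use $Z'(t)=j/(\alpha+jt)+O(e^{-t})$ in Eq.~(\ref{R}) and find $\ln R=\gamma-\ln(j\lambda)+o(1)$. For every fixed $\alpha$, therefore,
\begin{equation}
\frac{P}{P_1}=1-\frac\lambda4+O(\lambda^2)\quad(\lambda\to0),\qquad\frac{P}{P_1}\sim\frac{e^\gamma}{\lambda}\quad(\lambda\to\infty).
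\end{equation}
The first limit agrees with the independent calculation (\ref{optfirst}). In the second limit the correlations cancel almost the whole of Kogan's term.

This cancellation cannot be obtained from a pair correlator of the form (\ref{phi}). At $\alpha=0$, Eq.~(\ref{Psi}) gives the exact amplitude $Q=\Delta/C^2$:
\begin{equation}
\frac{CQ}{T^2}\to\lambda\Psi''(0)-1=\frac{\lambda}{12}+\frac{\pi^2}{6\lambda}-1-\sum_{n\geq1}\frac{\lambda}{4\sinh^2(n\lambda/2)}.
\end{equation}
The right side is negative at $\lambda=10$ and positive at $\lambda=11$, so it vanishes in between. At that point any correction proportional to $Q$ is zero, whether or not $Q$ is found self-consistently. Yet by Eq.~(\ref{bound}) the loss rate there is less than one fifth of $P_1$.

\section{Stochastic balance equation and correlation corrections in long samples}

In a long sample the energy fluctuates locally, and the factor $1/C$ has to be reconsidered. We do this by the Langevin method \cite{KSH69}, to leading order in the fluctuations. We take a degenerate, locally neutral gas with temperature-independent conductivity and neglect thermoelectric effects.

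Let $c=C/V$ and $\tau=C/(dP_1/dT)$, and let $D_T$ be the thermal diffusivity. The fluctuation $\tilde e$ of the energy density obeys
\begin{equation}
\partial_t\tilde e=D_T\nabla^2\tilde e-\tilde e/\tau-\nabla\cdot\tilde{\mathbf h}+\tilde s.
\end{equation}
The sources are independent white noises. The random heat flux $\tilde{\mathbf h}$ has the local-equilibrium intensity $2D_TcT^2$. The source $\tilde s$ describes the field and the phonons and has the intensity $2b/V$. This intensity is the same at all wave vectors. Indeed, by neutrality a random current $\tilde{\mathbf i}$ changes the Joule heat in the field $\mathbf F$ by $\mathbf F\cdot(\tilde{\mathbf i}_\perp-\tilde{\mathbf i}_\parallel)$, where the components refer to the wave vector. This has the same variance as $\mathbf F\cdot\tilde{\mathbf i}$.

With $L=\sqrt{D_T\tau}$, the one-time spectrum of $\tilde e$ at wave vector $\mathbf f$ is
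\begin{equation}
\frac{b\tau/V+cT^2f^2L^2}{1+f^2L^2}=cT^2+\frac{\Delta/V}{1+f^2L^2}.
\end{equation}
The first term belongs to the Gibbs state and is already included in $P_1$. The second is a nonequilibrium correlation of range $L$, of the general kind reviewed in Ref.~\cite{DKS94}. It adds $(\Delta/V^2)\sum_{\mathbf f}(1+f^2L^2)^{-1}$ to the local variance of $\tilde e$. Expanding the local loss rate to second order in $\tilde e$, we recover Eq.~(\ref{metal}) with the replacement
\begin{equation}
C\to cV_{\rm eff},\qquad\frac1{V_{\rm eff}}=\frac1V\sum_{\mathbf f}\frac1{1+f^2L^2}.
\end{equation}
For an infinite thin wire of cross-section $S_0$ and an infinite thin film of thickness $h_0$ this gives
\begin{equation}
V_{\rm eff}^{\rm wire}=2LS_0,\qquad V_{\rm eff}^{\rm film}=\frac{2\pi L^2h_0}{\ln(L/l)}.
\end{equation}
The second formula has logarithmic accuracy, and $l\ll L$ is the length over which the electron temperature is established. Thus the macroscopic energy balance does acquire a correlation term, as was asked in Ref.~\cite{ASH05}. In a wire its relative size is proportional to $\tau^{-1/2}$, that is, to the first power of the electron-phonon matrix element. It is small whenever $cV_{\rm eff}\gg1$.

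We close with the range of the large effect found in Section 4. It requires a small sample cooled mainly by optical phonons. For example, $\omega_0/T=10$ and $C=100$ give $\lambda=1$. Equation (\ref{optfirst}) shows that corrections of relative order $T/\omega_0$ are still appreciable at such values. At a given Joule power the effect appears as the additional heating $T-T_*\simeq(T_*^2/\omega_0)\ln(1/R)$. Polar coupling, which permits runaway, is not covered by the proof, and neither is a finite frequency of electron-electron collisions.

\begin{thebibliography}{99}

\bibitem{GGK69} S.~V. Gantsevich, V.~L. Gurevich and R. Katilius, Fiz. Tverd. Tela \textbf{11}, 308 (1969) [Sov. Phys. Solid State \textbf{11}, 247 (1969)].

\bibitem{ASH70} A.~Ya. Shul'man, Fiz. Tverd. Tela \textbf{12}, 1181 (1970) [Sov. Phys. Solid State \textbf{12}, 922 (1970)].

\bibitem{Kogan62} Sh.~M. Kogan, Fiz. Tverd. Tela \textbf{4}, 2474 (1962) [Sov. Phys. Solid State \textbf{4}, 1813 (1963)].

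\bibitem{ASH02} A.~Ya. Shul'man, \emph{Contribution of one-time pair correlation function to kinetic phenomena in nonequilibrium gas}, arXiv:cond-mat/0212595.

\bibitem{ASH05} A.~Ya. Shul'man, \emph{Effect of non-equilibrium term in two-particle correlation function on electron-phonon collision integrals}, arXiv:cond-mat/0509333.

\bibitem{KGKM10} R. Katilius, S.~V. Gantsevich, V.~D. Kagan and M.~I. Muradov, \emph{Fluctuations in non-equilibrium electron gas: effect of quantum statistics}, Fluct. Noise Lett. \textbf{9} (2010).

\bibitem{HN09} T.~T. Heikkil\"a and Yu.~V. Nazarov, Phys. Rev. Lett. \textbf{102}, 130605 (2009); arXiv:0812.1142.

\bibitem{BK13} G. Bunin and Y. Kafri, J. Phys. A \textbf{46}, 095002 (2013); arXiv:1202.5053.

\bibitem{BKLPP13} G. Bunin, Y. Kafri, V. Lecomte, D. Podolsky and A. Polkovnikov, \emph{Transport-induced correlations in weakly interacting systems}, arXiv:1306.1551.

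\bibitem{PK18} J.~P. Pekola and B. Karimi, \emph{Quantum noise of electron-phonon heat current}, arXiv:1711.01844.

\bibitem{MT93} S.~P. Meyn and R.~L. Tweedie, Adv. Appl. Probab. \textbf{25}, 518 (1993).

\bibitem{vK} N.~G. van Kampen, \emph{Stochastic Processes in Physics and Chemistry} (North-Holland, Amsterdam, 1992).

\bibitem{HR18} G.~H. Hardy and S. Ramanujan, Proc. London Math. Soc. (2) \textbf{17}, 75 (1918).

\bibitem{ABH01} J.~U. Andersen, E. Bonderup and K. Hansen, J. Chem. Phys. \textbf{114}, 6518 (2001).

\bibitem{IW79} V. Isham and M. Westcott, Stoch. Process. Appl. \textbf{8}, 335 (1979).

\bibitem{VJ88} D. Vere-Jones, Austral. J. Statist. \textbf{30A}, 123 (1988); K. Borovkov and D. Vere-Jones, J. Appl. Probab. \textbf{37}, 315 (2000).

\bibitem{BBY04} J. Bertoin, P. Biane and M. Yor, \emph{Poissonian exponential functionals, $q$-series, $q$-integrals, and the moment problem for log-normal distributions}, Progr. Probab. \textbf{58}, 45 (2004).

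\bibitem{KSH69} Sh.~M. Kogan and A.~Ya. Shul'man, Zh. Eksp. Teor. Fiz. \textbf{56}, 862 (1969) [Sov. Phys. JETP \textbf{29}, 467 (1969)].

\bibitem{DKS94} J.~R. Dorfman, T.~R. Kirkpatrick and J.~V. Sengers, Annu. Rev. Phys. Chem. \textbf{45}, 213 (1994).

\end{thebibliography}

\end{document}
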